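# One, two, or continuum: cancellation in the lattice of monoid varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a monoid variety $\mathbf V$, we determine how many varieties can share both their meet and their join with $\mathbf V$. The maximum is always $1$, $2$ or $2^{\aleph_0}$, and we find it for every $\mathbf V$. This strengthens both the classification of cancellable elements of the lattice of monoid varieties (Gusev and Lee) and that of modular elements (Gusev). Both classifications are also extended to the lattices of periodic, aperiodic and locally finite varieties. Finally, we classify the upper-modular elements, answering two questions of Gusev.

## 1. Introduction

Let $\mathbb{MON}$ be the lattice of monoid varieties. A variety is *proper* if it differs from the variety $\mathbf{MON}$ of all monoids. A *$\mathbf V$-fibre* is a fibre of the map
$$\mathbf X\longmapsto(\mathbf V\wedge\mathbf X,\ \mathbf V\vee\mathbf X)\qquad(\mathbf X\in\mathbb{MON}).$$
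Let $\kappa(\mathbf V)$ be the supremum of the cardinalities of the $\mathbf V$-fibres. The element $\mathbf V$ is *cancellable* if $\kappa(\mathbf V)=1$. It is *modular* exactly when every $\mathbf V$-fibre is an antichain. It is *upper-modular* if $\mathbf V\wedge(\mathbf Y\vee\mathbf Z)=\mathbf Y\vee(\mathbf V\wedge\mathbf Z)$ for all $\mathbf Y\subseteq\mathbf V$ and all $\mathbf Z$.

For a word $w$, let $M(w)$ be the Rees quotient of the free monoid by the ideal of words that are not factors of $w$. Put
$$L_k=xt_1xt_2\cdots t_{k-1}x\quad(k\ge2),\qquad \ell=xzxyty,$$
$$\mathbf D=\operatorname{var}\{x^2\approx x^3,\ x^2y\approx xyx\approx yx^2\}.$$
Let $\mathbf N$ be the variety generated by $M(\ell)$ and all the $M(L_k)$.

### Previously known results

* Gusev and Lee [3] proved that the cancellable elements of $\mathbb{MON}$ are $\mathbf{MON}$ and the four subvarieties of $\mathbf D$.
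* Gusev [2] proved in 2025 that the modular elements are $\mathbf{MON}$ and the subvarieties of $\mathbf N$.
* Gusev [1, Propositions 1.3 and 1.4] proved that a proper upper-modular variety is commutative or completely regular, and that every commutative variety is codistributive, hence upper-modular. He asked [1, Section 4] whether every completely regular variety is upper-modular, and whether some upper-modular element is not codistributive.

For a non-cancellable variety, the first two theorems give only $\kappa(\mathbf V)\ge2$.

### New results

**Theorem A.** *Let $\mathbf V$ be a monoid variety.*

1. *If $\mathbf V\subseteq\mathbf D$ or $\mathbf V=\mathbf{MON}$, then $\kappa(\mathbf V)=1$.*
2. *If $\mathbf V\subseteq\mathbf N$ and $\mathbf V\not\subseteq\mathbf D$, then $\kappa(\mathbf V)=2$. Every non-singleton $\mathbf V$-fibre consists of the two incomparable varieties*
$$\mathbf J\wedge\operatorname{var}\{xtx\approx x^2t\},\qquad \mathbf J\wedge\operatorname{var}\{xtx\approx tx^2\},$$
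*where $\mathbf J$ is their common join with $\mathbf V$.*
3. *In all other cases $\kappa(\mathbf V)=2^{\aleph_0}$. Moreover, some $\mathbf V$-fibre contains an order-isomorphic copy of the power set of $\mathbb N$.*

Part 1 is from [3]. Parts 2 and 3 are new, and the theorem implies both classifications above. The proof also gives the following.

**Corollary B.** *Let $\mathbb L$ be a sublattice of $\mathbb{MON}$ that contains all subvarieties of all varieties generated by a finite $\mathcal J$-trivial monoid. A proper variety $\mathbf V\in\mathbb L$ is cancellable in $\mathbb L$ if and only if $\mathbf V\subseteq\mathbf D$. It is modular in $\mathbb L$ if and only if $\mathbf V\subseteq\mathbf N$.*

This applies, for example, to the lattices of periodic, aperiodic and locally finite varieties.

**Theorem C.** *A proper monoid variety is upper-modular in $\mathbb{MON}$ if and only if it is commutative or completely regular.*

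Some periodic group varieties are not codistributive [1, Section 1]. So both of Gusev's questions have affirmative answers.

We do not assume the theorem of [2], but parts of our argument are close to that paper. The basis $\Psi$ below is a variant of Gusev's basis. Step 2 in Section 3 follows his normalisation argument, and the words in Lemma 7 are parametrised variants of his test words.

## 2. Words and the variety $\mathbf N$

Words are taken over a countably infinite alphabet, and $1$ is the empty word. The set of letters of $u$ is its *content* $\operatorname{con}(u)$. Deleting from $u$ a letter $x$, or a set $Z$ of letters, gives $u_x$, or $u_Z$.

A letter is *simple* in $u$ if it occurs once, and *multiple* if it occurs more than once. If $u=u_0t_1u_1\cdots t_ru_r$, where the $t_i$ are all the simple letters, then the $u_i$ are the *blocks* of $u$. A multiple letter is *crowded* if it occurs at least twice in some block, and *spread* otherwise.

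An *application* of $s\approx t$ to a word, the *target*, replaces a factor $\varphi(s)$ by $\varphi(t)$, or conversely. The substitution $\varphi$ may erase letters. The side whose image is replaced is the *source*. The application is *nontrivial* if $\varphi(s)\ne\varphi(t)$. The consequences of a set of identities are obtained by finite sequences of applications.

A word $w$ is an *isoterm* for $\mathbf X$ if $\mathbf X$ satisfies no nontrivial identity $w\approx w'$. We use these standard facts.

* Factors of isoterms are isoterms.
* A word is an isoterm for $\mathbf V\wedge\mathbf X$ if and only if it is an isoterm for both varieties.
* $M(w)\in\mathbf X$ if and only if $w$ is an isoterm for $\mathbf X$ [5, Lemma 3.3].
* If $1$ is not an isoterm for $\mathbf X$, then $\mathbf X\models x^n\approx1$ for some $n\ge1$. If $x$ is not an isoterm, then $\mathbf X\models x\approx x^{n+1}$ for some $n\ge1$. If $x$ is an isoterm and $xy$ is not, then $\mathbf X$ is commutative.

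When $xy$ is an isoterm for $\mathbf X$, let $k(\mathbf X)$ be the least $k\ge2$ for which $L_k$ is not an isoterm, or $\infty$ if there is none. Let $\sigma$ be the identity $xzxyty\approx xzyxty$. Consider the following conditions on an identity $u\approx v$.

* **(I)** The words $u,v$ have the same multiple letters and the same simple letters, and the simple letters occur in the same order.
* **(II$_k$)** The spread letters with fewer than $k$ occurrences are the same in $u$ and $v$, and each occupies corresponding blocks in the two words.
* **(III)** If $x,y$ are spread letters with two occurrences each, and the second $x$ and the first $y$ lie in one block, then these two occurrences have the same order in $u$ and $v$.

**Lemma 1.** *Let $xy$ be an isoterm for $\mathbf X$, and put $k=k(\mathbf X)$.*

(a) *Every identity of $\mathbf X$ satisfies* (I) *and* (II$_k$). *It also satisfies* (III) *if $\ell$ is an isoterm for $\mathbf X$.*

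(b) *If $k<\infty$, then $\mathbf X\models L_k\approx x^{e_1}t_1x^{e_2}\cdots t_{k-1}x^{e_k}$ with some $e_i\ge2$.*

(c) *If $k>2$ and $\ell$ is not an isoterm for $\mathbf X$, then $\mathbf X\models\sigma$.*

*Proof.* Condition (I) follows by deleting all but one or two letters.

Let $x$ be spread in $u$, with $j<k$ occurrences. Choose a simple letter in each gap between consecutive occurrences of $x$, and retain only these letters and $x$. Then $u$ becomes a copy of the isoterm $L_j$, so $v$ becomes the same word. Thus $x$ is spread in $v$ with $j$ occurrences. By symmetry, corresponding gaps in $u$ and $v$ contain the same simple letters. Every other simple letter precedes the first $x$ or follows the last, and (I) determines which. This proves (II$_k$).

For (III), suppose that the second $x$ precedes the first $y$ on one side. Retain $x$, $y$, one simple letter between the two $x$'s and one between the two $y$'s. That side becomes a copy of $\ell$, so the other side becomes the same word.

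Parts (b) and (c) follow by applying (a) to a nontrivial identity with left side $L_k$ or $\ell$. ∎

Let $\Psi$ consist of the identities
$$x^2\approx x^3,\qquad x^2y\approx yx^2,\tag{1}$$
$$xyzxty\approx yxzxty,\qquad xzytxy\approx xzytyx,\tag{2}$$
$$xzxtxysy\approx xzxtyxsy,\qquad xzxytysy\approx xzyxtysy,\tag{3}$$
$$A\,xwzx\,B\approx A\,xwxz\,B.\tag{4}$$
In the family (4),
$$A=y_1s_1\cdots y_is_i,\qquad B=s_{i+1}y_{i+1}\cdots s_jy_j\qquad(0\le i<j),$$
the word $wz$ is a permutation of $y_1\cdots y_j$, and its last letter $z$ occurs in $B$. Up to renaming, the two identities in (2) are mirror images, as are the two in (3).

**Lemma 2.** *Let $\mathbf V\models\Psi$, and let $xy$ be an isoterm for $\mathbf V$. Suppose that $u\approx v$ satisfies* (I) *and* (II$_{k(\mathbf V)}$), *and also* (III) *if $\ell$ is an isoterm for $\mathbf V$. Then $\mathbf V\models u\approx v$.*

*Proof.* Consider adjacent occurrences of two different multiple letters. By (2), they can be interchanged if both are non-last or both are non-first. Otherwise one is last and the other is first. Then (3) interchanges them unless both letters occur exactly twice.

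We claim that $\Psi$ implies $u\approx x^2u_x$ whenever $x$ is crowded in a word $u$. Choose a factor $xwx$ inside a block, with $x\notin\operatorname{con}(w)$, and use induction on $|w|$.

* If $w=1$, use (1).
* If a letter $y$ repeats in $w$, induction gives $u\approx y^2u_y\approx x^2y^2u_{\{x,y\}}$. Deleting $x$ from the first identity gives $u_x\approx y^2u_{\{x,y\}}$, and the claim follows.
* Otherwise let $z$ be the last letter of $w$. If $z$ has an earlier occurrence in $u$, replace $zx$ by $xz$ using (2). If not, use (4), which applies because every letter of $w$ also occurs outside $xwx$. Then use induction.

Let $Z$ be the set of multiple letters of $u$ that are crowded or have at least $k(\mathbf V)$ occurrences. The word $v$ gives the same set. By Lemma 1(b), every letter of $Z$ can be made crowded without moving other letters. Hence $\mathbf V$ satisfies
$$u\approx\Bigl(\prod_{x\in Z}x^2\Bigr)u_Z,\qquad v\approx\Bigl(\prod_{x\in Z}x^2\Bigr)v_Z.$$

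Corresponding blocks of $u_Z$ and $v_Z$ are permutations of the same set of letters. Transform $u_Z$ into $v_Z$ by interchanging adjacent occurrences that have the opposite order in $v_Z$. If such an interchange is not covered by the first paragraph, then $k(\mathbf V)>2$ and (III) fails. In that case $\ell$ is not an isoterm for $\mathbf V$, so $\sigma$ holds by Lemma 1(c) and performs the interchange. ∎

**Corollary 3.** *We have $\mathbf N=\operatorname{var}\Psi$. If $\mathbf V\subseteq\mathbf N$ and $\mathbf V\not\subseteq\mathbf D$, then $xy$ and $xtx$ are isoterms for $\mathbf V$.*

*Proof.* A nontrivial application of (1) or (4) requires a crowded letter in the target. One of (2) or (3) requires two adjacent occurrences of multiple letters that are both non-last, or both non-first, or involve a letter occurring at least three times. Thus $\ell$ and all $L_k$ are isoterms for $\operatorname{var}\Psi$, and $\mathbf N\subseteq\operatorname{var}\Psi$. By Lemmas 1 and 2, the two varieties have the same identities.

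Let $\mathbf V\subseteq\mathbf N$. If $xy$ is not an isoterm, then (1) and the standard facts above show that $\mathbf V$ is commutative, so $\mathbf V\subseteq\mathbf D$. If $xy$ is an isoterm and $k(\mathbf V)=2$, then Lemma 2 gives $x^2y\approx xyx\approx yx^2$, so again $\mathbf V\subseteq\mathbf D$. ∎

## 3. Proof of Theorem A(2)

Let $\mathbf V\subseteq\mathbf N$ and $\mathbf V\not\subseteq\mathbf D$. Then $M(xtx)\in\mathbf V$ and $\mathbf V\models x^2\approx x^3$.

Let $\mathbf R$ be generated by the monoid $\langle a,b,1\mid a^3=b^2=ba=0\rangle$, and let $\mathbf R^\delta$ be its dual. By [3, Proposition 3.1 and Section 5], these varieties are distinct, and every variety with the two properties just stated has the same meet and the same join with both. So $\kappa(\mathbf V)\ge2$.

Now let $\mathbf X\ne\mathbf Y$ lie in one $\mathbf V$-fibre, and put $\mathbf J=\mathbf V\vee\mathbf X=\mathbf V\vee\mathbf Y$. Equality of the joins gives:

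**(T)** An identity of $\mathbf V$ holds in $\mathbf X$ if and only if it holds in $\mathbf Y$.

Equality of the meets shows that an isoterm for $\mathbf V$ is an isoterm for $\mathbf X$ if and only if it is one for $\mathbf Y$. This applies in particular to $1$, $x$ and $xy$.

**Step 1: $xy$ is an isoterm for $\mathbf X$ and $\mathbf Y$.** Suppose not. By Lemma 2, $\mathbf V$ satisfies every identity whose sides have the same content and no simple letters. There are three cases.

* If $1$ is not an isoterm, both varieties satisfy $x^n\approx1$ for some $n\ge2$. In both, $u\approx v$ is equivalent to $u(uv)^n\approx v(uv)^n$, which holds in $\mathbf V$.
* If $1$ is an isoterm but $x$ is not, both satisfy some $x\approx x^{n+1}$, and their identities preserve content. A content-preserving identity $u\approx v$ is equivalent in both to $u^{n+1}\approx v^{n+1}$, which holds in $\mathbf V$.
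* If $x$ is an isoterm, each variety is defined by commutativity and identities $x^i\approx x^j$ with $i,j\ge2$. The latter hold in $\mathbf V$.

In each case (T) gives $\mathbf X=\mathbf Y$, a contradiction.

**Step 2: recovering $\mathbf X$ from $\mathbf J$.** Put
$$k=k(\mathbf V\wedge\mathbf X)=\min\{k(\mathbf V),k(\mathbf X)\}=\min\{k(\mathbf V),k(\mathbf Y)\}.$$
Let $\Delta=\{\sigma\}$ if $k>2$ and $\ell$ is an isoterm for $\mathbf V$ but not for $\mathbf V\wedge\mathbf X$. Otherwise let $\Delta=\varnothing$. By Lemma 1(c), both $\mathbf X$ and $\mathbf Y$ satisfy $\Delta$.

For finite $k$ and a vector $e=(e_1,\dots,e_k)$ of nonnegative integers, write $[e]=x^{e_1}t_1\cdots t_{k-1}x^{e_k}$. Call $e$ *crowded* if some $e_i\ge2$. We claim:

* if $k=k(\mathbf V)$, then $\mathbf X=\mathbf J\wedge\operatorname{var}\Delta$;
* if $k<k(\mathbf V)$, then for every crowded $e$ with $\mathbf X\models L_k\approx[e]$,
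$$\mathbf X=\mathbf J\wedge\operatorname{var}\bigl(\Delta\cup\{L_k\approx[e]\}\bigr).\tag{5}$$

Take an identity $u\approx v$ of $\mathbf X$. It suffices to convert it, using the listed identities, into an identity of $\mathbf V$. The converted identity then holds in $\mathbf J$.

If $k<k(\mathbf V)$, use $L_k\approx[e]$ on both sides to make every spread letter with at least $k$ occurrences crowded. In either case we now have (I) and (II$_{k(\mathbf V)}$).

By Lemma 2, it remains to arrange (III) when $\ell$ is an isoterm for $\mathbf V$. If $\ell$ is also an isoterm for $\mathbf X$, then (III) already holds. If $k=2$, no spread letters remain. Otherwise $\Delta=\{\sigma\}$. Use $\sigma$ to put the non-last occurrences before the last occurrences in every block of both words. Then (III) holds, and the claim is proved.

The same claim holds for $\mathbf Y$. Since $\mathbf X\ne\mathbf Y$, it follows that $k=k(\mathbf X)=k(\mathbf Y)<k(\mathbf V)$.

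**Step 3: comparing the remaining identities.** Write $e\sim_{\mathbf X}f$ if $\mathbf X\models[e]\approx[f]$, and similarly for $\mathbf Y$. Put $\mathbf 1=(1,\dots,1)$, so that $[\mathbf 1]=L_k$. We have two facts.

* By Lemma 2 and (T), the relations $\sim_{\mathbf X}$ and $\sim_{\mathbf Y}$ agree on crowded vectors.
* By (5), no crowded vector is equivalent to $\mathbf 1$ under both relations.

For neighbouring indices $i,i'$, let $\pi_{ii'}$ add the $i$th entry of a vector to the $i'$th entry and then set the $i$th entry to zero. This operation preserves both relations. Indeed, for $i<k$ the map $\pi_{i,i-1}$ is induced by the substitution $t_{i-1}\mapsto1$, $t_i\mapsto t_{i-1}t_i$. For $i=k$, delete $t_{k-1}$ and then multiply on the right by $t_{k-1}$. The maps $\pi_{i,i+1}$ are dual. Each $\pi_{ii'}$ sends $\mathbf 1$ and all crowded vectors to crowded vectors.

Call $i$ *movable* for $\mathbf X$ if $\mathbf 1\sim_{\mathbf X}e$ for some $e$ with $e_i=0$. In that case $\pi_{ii'}e=e$, so
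$$\mathbf 1\sim_{\mathbf X}\pi_{ii'}\mathbf 1\quad\text{for every neighbour }i'\text{ of }i.\tag{6}$$
Applying (6) repeatedly gives $f\sim_{\mathbf X}\pi_{ii'}f$ for every *positive* vector $f$, meaning one with no zero entries. Also, (6) and the second fact show that no index is movable for both varieties.

By Lemma 1(b), choose crowded $e,f$ with $\mathbf 1\sim_{\mathbf X}e$ and $\mathbf 1\sim_{\mathbf Y}f$.

Suppose both are positive. Applying $L_k\approx[e]$ to $[f]$ gives $f\sim_{\mathbf X}e+f-\mathbf 1$. Likewise $e\sim_{\mathbf Y}e+f-\mathbf 1$. These vectors are crowded, so $\mathbf 1\sim_{\mathbf X}e\sim_{\mathbf X}f$. This contradicts the second fact.

Suppose $e$ is positive and $f_j=0$. For a neighbour $j'$ of $j$ we have $e\sim_{\mathbf Y}\pi_{jj'}e$, and hence $\mathbf 1\sim_{\mathbf X}e\sim_{\mathbf X}\pi_{jj'}e$. So $j$ is movable for both varieties, a contradiction. The symmetric case is also impossible.

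Thus some $i$ is movable for $\mathbf X$ and some $j\ne i$ is movable for $\mathbf Y$. Suppose $k\ge3$. By symmetry we may assume that $i$ has a neighbour $i'\ne j$. Choose any neighbour $j'$ of $j$, and apply $\pi_{ii'}$ to $\mathbf 1\sim_{\mathbf Y}\pi_{jj'}\mathbf 1$. Both resulting vectors are crowded, so
$$\mathbf 1\sim_{\mathbf X}\pi_{ii'}\mathbf 1\sim_{\mathbf X}\pi_{ii'}\pi_{jj'}\mathbf 1.$$
The last vector has $j$th entry zero. Again $j$ is movable for both varieties, a contradiction.

Therefore $k=2$, $\{i,j\}=\{1,2\}$ and $\Delta=\varnothing$. By (5) and (6), $\mathbf X$ and $\mathbf Y$ are the two varieties displayed in Theorem A(2). In particular, the fibre has no third member. They are incomparable, because an index movable for a variety is movable for its subvarieties. ∎

## 4. Fibres of cardinality continuum

A *wild system* for $\mathbf V$ consists of a set $\Sigma$ of identities and a countably infinite family of nontrivial identities $\varepsilon_i\colon u_i\approx v_i$ ($i\in I$) satisfying the four conditions below. Here $K_i$ is the class of $u_i$ modulo the consequences of $\Sigma\cup\{\varepsilon_j:j\in I\}$.

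* **(W1)** $\mathbf V\wedge\operatorname{var}\Sigma$ satisfies every $\varepsilon_i$.
* **(W2)** No identity in $\Sigma\cup\{\varepsilon_j:j\ne i\}$ applies nontrivially to $u_i$.
* **(W3)** If $w\in K_i$ and $\mathbf V\models u_i\approx w$, then $w=u_i$.
* **(W4)** $K_i$ is finite or equals $\{u_ic^r:r\ge0\}$ for some letter $c$.

**Lemma 4.** *If $\mathbf V$ has a wild system, then:*

(a) *some $\mathbf V$-fibre contains an order-isomorphic copy of the power set of $\mathbb N$;*

(b) *some $\mathbf V$-fibre contains varieties $\mathbf Y_0\subsetneq\mathbf X_0$ lying in a variety generated by a finite $\mathcal J$-trivial monoid.*

*Proof.* (a) Put $\mathbf Y=\operatorname{var}(\Sigma\cup\{\varepsilon_i:i\in I\})$. For $E\subseteq I$, let $\mathbf X_E$ be generated by $\mathbf Y$ and the monoids $M(u_i)$ with $i\in E$.

By (W3), each $u_i$ is an isoterm for $\mathbf V\vee\mathbf Y$. Hence $\mathbf V\vee\mathbf X_E=\mathbf V\vee\mathbf Y$. By (W2), $\mathbf X_E\models\Sigma$, so (W1) gives $\mathbf V\wedge\mathbf X_E=\mathbf V\wedge\mathbf Y$. By (W2) again, $\mathbf X_E\models\varepsilon_i$ exactly when $i\notin E$. Thus $E\mapsto\mathbf X_E$ is an order embedding into one fibre.

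(b) Fix $i$ and let $S$ be the syntactic monoid of $K_i$. Since $K_i$ is a class of the fully invariant congruence of $\mathbf Y$, we have $S\in\mathbf Y$. By (W4), $S$ is finite. For large $r$, the $r$th power of a nonempty word is zero in $S$, except possibly for powers of $c$, and $c^r=c^{r+1}$ in $S$. So $S$ satisfies $x^r\approx x^{r+1}$ and $(xy)^r\approx(yx)^r$, and is $\mathcal J$-trivial.

Let $\mathbf Z$ be generated by the finite $\mathcal J$-trivial monoid $S\times M(u_i)$. Put $\mathbf Y_0=\mathbf Y\wedge\mathbf Z$, and let $\mathbf X_0$ be generated by $\mathbf Y_0$ and $M(u_i)$. Every identity $u_i\approx w$ of $S$ has $w\in K_i$. Hence $u_i$ is an isoterm for $\mathbf V\vee\mathbf Y_0$, and the joins of $\mathbf X_0$ and $\mathbf Y_0$ with $\mathbf V$ agree. The meets agree because $\mathbf V\wedge\mathbf X_0\subseteq\mathbf Y\wedge\mathbf Z$. Finally, $\varepsilon_i$ holds in $\mathbf Y_0$ and fails in $\mathbf X_0$. ∎

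The conclusions of Lemma 4 are invariant under duality. So Theorem A(3) follows from the next statement.

**Proposition 5.** *If $\mathbf V$ is proper and neither $\mathbf V$ nor its dual has a wild system, then $\mathbf V\subseteq\mathbf N$.*

We prove it by three constructions.

### 4.1. High powers

**Lemma 6.** *A proper variety $\mathbf V$ with no wild system satisfies $x^n\approx x^{n+1}$ and $x^ny\approx x^nyx$ for all large $n$.*

*Proof.* Take a nontrivial identity $s\approx t$ of $\mathbf V$ and a new letter $h$. The identity $sht\approx ths$ is nontrivial, holds in $\mathbf V$, and has the same letter counts on both sides. Encode its letters injectively as $ab,ab^2,\dots$, and append a suitable power of $a$ or $b$ to both sides. We obtain a nontrivial identity $g\approx g'$ of $\mathbf V$ in which each side begins with $a$ and consists of $r$ letters $a$ and $r$ letters $b$, for some $r\ge1$.

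Put $m=2r+3$, and let $I$ be the set of primes $p\ge m$. The Thue–Morse word over $\{a,b\}$ is cube-free and is a product of factors $ab$ and $ba$ [6, Chapter 2]. Let $\tau_p$ be its prefix of length $2(p-r)$, and put
$$w_p=g\tau_p,\qquad w'_p=g'\tau_p.$$
Each of $a,b$ occurs exactly $p$ times in each of these words. The word $w_p$ contains no $m$th power of a nonempty word, since the last three periods would form a cube in $\tau_p$.

Let $(P,Q)$ be either of the following pairs:
$$\begin{aligned}
&\text{(A)}&&P(h)=x^mhx^{m+2},&&Q(h)=x^{m+1}hx^m;\\
&\text{(B)}&&P(h)=x^mhx^mxy,&&Q(h)=x^mhx^myx.
\end{aligned}$$
Let $\varepsilon_p$ be $P(w_p)\approx Q(w_p)$, and put $\Sigma=\{P(w'_p)\approx Q(w'_p):p\in I\}$. Condition (W1) holds because $\mathbf V\models w_p\approx w_p'$.

Consider a nontrivial application of $P(w)\approx Q(w)$, where $w\in\{w_p,w'_p\}$, to a target $T\in\{P(w_q),Q(w_q)\}$. Then $\varphi(x)\ne1$, and $\varphi(x^mwx^m)$ is a factor of $T$.

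The word $\varphi(x)$ cannot contain $y$, which occurs at most once in $T$. It cannot lie in $\{a,b\}^+$, since $w_q$ has no $m$th powers. It cannot contain both $x$ and a letter of $\{a,b\}$, since no $x$ in $T$ lies between two letters of $\{a,b\}$. So $\varphi(x)$ is a power of $x$. As $T$ has at most $2m+2$ occurrences of $x$, we get $\varphi(x)=x$.

Every letter count in $\varphi(w)$ is a multiple of $p$, while at most two $x$'s and one $y$ remain available. Hence $\varphi(w)\in\{a,b\}^*$. This word is nonempty because $x^{2m}$ is not a factor of $T$. It is flanked by $x$'s, so $\varphi(w)=w_q$.

Comparing lengths gives $2q=p(|\varphi(a)|+|\varphi(b)|)$. Thus $p=q$ and $|\varphi(a)|+|\varphi(b)|=2$. Neither image is empty, since $w_q$ is not a $p$th power. Both $w$ and $w_q$ begin with $a$, so $\varphi$ fixes $a$ and $b$, and $w=w_q$.

Therefore only $\varepsilon_q$ applies nontrivially to $T$. In case (A), neither side of $\varepsilon_q$ is a factor of the other. In case (B), nontriviality forces $\varphi(y)=y$. In both cases the application interchanges $P(w_q)$ and $Q(w_q)$. So (W2) and (W4) hold, with $K_q=\{P(w_q),Q(w_q)\}$.

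Since $\mathbf V$ has no wild system, (W3) fails. Thus $\mathbf V$ satisfies some $\varepsilon_q$ of each type. Deleting $a,b$ gives
$$x^{2m+2}\approx x^{2m+1},\qquad x^{2m+1}y\approx x^{2m}yx,$$
and the lemma follows. ∎

### 4.2. Runs of prime length

**Lemma 7.** *If $\mathbf V\models x^n\approx x^{n+1}$ and $\mathbf V$ has no wild system, then $\mathbf V$ satisfies the first identity of* (2), *the first identity of* (3), *and all identities* (4).

*Proof.* Assume $n\ge3$. For each identity $\varepsilon$ in the statement we construct nontrivial identities $\varepsilon_p\colon u_p\approx v_p$, for all integers $p\ge3$. They depend on $p$ only through one factor $c^p$ on each side, and they yield $\varepsilon$ on deleting letters. We will prove:

**(R)** If $\varepsilon_p$ applies nontrivially to $u_q$ or $v_q$, then $p$ divides $q$, and the application interchanges $u_q$ and $v_q$.

Given (R), let $I$ be the set of primes $p\ge n$, and put $\Sigma=\{\varepsilon_{2n}\}$. Then (W1), (W2) and (W4) hold, with $K_p=\{u_p,v_p\}$. Hence (W3) fails, so $\mathbf V$ satisfies some $\varepsilon_p$, and therefore $\varepsilon$.

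In all the words below, each factor of length two other than $cc$ occurs at most once, and $cc$ is the only square of a letter. Call an occurrence *closing* if it is the second occurrence of a letter that occurs exactly twice. In any application, the following hold.

* The image of a multiple letter is a possibly empty power of $c$, or a single multiple letter. The image of $c$ is a possibly empty power of $c$.
* Each block of the source maps into a block of the target.
* The image of a non-closing occurrence of a multiple letter contains no closing occurrence.

**The identities from (2) and (3).** These have the form $AxyB\approx AyxB$, with $(A,B)=(1,zxty)$ or $(xzxt,sy)$. Using new letters, put $H=d_1t_1d_2t_2d_3t_3$ and
$$\begin{aligned}
u_p&=AH\cdot a\,d_1c^pd_2\,b\,d_3\,x\,a\,y\,b\cdot B,\\
v_p&=AH\cdot a\,d_1c^pd_2\,b\,d_3\,y\,a\,x\,b\cdot B.
\end{aligned}$$
The middle factor is a block, and all other blocks have length at most one. Of any two adjacent occurrences of different letters in the middle block, one is closing.

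Write the end of this block as $\xi a\eta b$ in the source and as $\xi'a\eta'b$ in the target, where $\{\xi,\eta\}=\{\xi',\eta'\}=\{x,y\}$. These occurrences of $\xi$ and $\eta$ are not closing. Since $a$ occurs twice in a block, there are four cases.

*Case $\varphi(a)=1$.* The application interchanges the adjacent factors $\varphi(\xi)$ and $\varphi(\eta)$. If it were nontrivial, the target would have adjacent non-closing occurrences of different multiple letters. It has none.

*Case $\varphi(a)$ is a nonempty power of $c$.* Then $\varphi(\xi)$ lies inside $c^q$. The factor $\varphi(\eta)$ immediately follows a $c$ and cannot contain the closing $d_2$. So both images are powers of $c$, and the application is trivial.

*Case $\varphi(a)=b$.* The second $b$ ends its block, so $\varphi(\eta)=\varphi(b)=1$. Thus $\varphi(d_1c^pd_2d_3\xi)=d_3\xi'a\eta'$, which forces $\varphi(d_1)=d_3$ and $\varphi(d_2)=\xi'$. The image of $H$ then places a $d_3$, and later a $\xi'$, before the first $b$ of the target. The target has no such occurrences.

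*Case $\varphi(a)=a$.* Then
$$\varphi(d_1c^pd_2bd_3\xi)=d_1c^qd_2bd_3\xi'.$$
The five letters other than $c$ on the left must map, in order, to the five on the right. Hence $\varphi(c)^p=c^q$, $\varphi(b)=b$ and $\varphi(\xi)=\xi'$. It follows that $\varphi(\eta)=\eta'$. This proves (R).

**The identities (4).** With $A,B,w,z$ as in (4), and using new letters, put
$$\begin{aligned}
u_p&=d_1t_1d_2t_2A\cdot x\,c^pd_1\,w\,d_2\,z\,x\cdot B,\\
v_p&=d_1t_1d_2t_2A\cdot x\,c^pd_1\,w\,d_2\,x\,z\cdot B.
\end{aligned}$$
A nontrivial application has $\varphi(x)\ne1$ and $\varphi(z)\ne1$. The displayed $z$ is not closing, and only $c$ and $x$ repeat within a block.

Suppose $\varphi(x)$ is a power of $c$. The image of the displayed $z$ lies between the two images of $x$ or immediately follows the second. It cannot contain the closing $d_1$, so it is a power of $c$, and the application is trivial.

Hence $\varphi(x)=x$. In $v_q$ the second $x$ is preceded by a closing occurrence, and in $u_q$ it is followed by a simple letter. So the source $u_p$ requires the target $u_q$, and the source $v_p$ requires the target $v_q$. In both cases $\varphi(z)=z$.

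Source and target now have equally many letters other than $c$ between their two $x$'s. Each such letter of the source must therefore map to one such letter of the target. Thus $\varphi(c)^p=c^q$, and (R) follows. ∎

### 4.3. Cycles

**Lemma 8.** *Suppose that $\mathbf V$ satisfies $x^n\approx x^{n+1}$ and the first identity of* (2), *but not $x^2\approx x^3$. Then $\mathbf V$ has a wild system.*

*Proof.* For $q\ge5$, put
$$z_q=(c_1c_q)(c_2c_1)(c_3c_2)\cdots(c_qc_{q-1}).$$
Let $z'_q$ be obtained by interchanging the first two letters. Then $\mathbf V\models z_q\approx z'_q$.

Every letter occurs exactly twice in these words. The *crossing graph* of such a word joins two letters when their occurrences alternate. For $z_q$ this graph is the cycle $c_1,c_2,\dots,c_q$. For $z'_q$ it is a path.

Let $\varepsilon_q$ be $z_q\approx z_qc_{q-1}$, and put $\Sigma=\{z'_q\approx z'_qc_{q-1}:q\ge5\}$. Then (W1) holds. All these identities have the form $s\approx se$, where $e$ is the last letter of $s$.

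Fix $q$, and put $c=c_{q-1}$ and $K=\{z_qc^r:r\ge0\}$. In a word of $K$, each factor of length two other than $cc$ occurs at most once.

Consider a nonempty factor $f$ of such a word, and suppose that no letter is simple in $f$. If $f$ contains a letter other than $c$, it contains both occurrences of that letter, and hence an occurrence of each neighbour in the crossing graph. The cycle with $c$ removed is connected. So $f$ contains all occurrences of all letters other than $c$. It then contains the first $c$, and hence the second. Thus $f$ is either a prefix $z_qc^j$ or a part of the final run of $c$'s.

Now apply $s\approx se$ nontrivially to a word of $K$. The replaced factor has no simple letters, so it ends in the final run. Its suffix $\varphi(e)$ occurs at least twice and ends in $c$, so it is a power of $c$. The factor $\varphi(s)$ also has no simple letters and ends in the final run. The application therefore changes only the length of that run and leaves it nonempty. Hence $K_q=K$, which gives (W4).

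If $\mathbf V\models z_q\approx z_qc^r$ with $r\ge1$, then $\mathbf V\models x^2\approx x^{2+r}$. Together with $x^n\approx x^{n+1}$, this gives $x^2\approx x^3$, contrary to the hypothesis. So (W3) holds.

Finally, suppose that $s\approx se$ applies nontrivially to $z_q$. The source is $s$, because no letter occurs three times in $z_q$. By the description of factors above, $\varphi(s)=z_q$. No factor of length two repeats in $z_q$, so $\varphi$ erases some letters of $s$ and renames the others injectively. Thus a cycle of length $q$ is an induced subgraph of the crossing graph of $s$. This forces $s=z_q$, which proves (W2). ∎

### 4.4. Completion of the proofs

*Proof of Proposition 5.* By Lemma 6 and its dual, for large $n$ the variety $\mathbf V$ satisfies
$$x^n\approx x^{n+1},\qquad x^ny\approx x^nyx^n\approx yx^n.$$
Lemma 7 and its dual give (2), (3) and (4). Lemma 8 gives $x^2\approx x^3$, and hence (1). By Corollary 3, $\mathbf V\subseteq\mathbf N$. ∎

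There are at most $2^{\aleph_0}$ monoid varieties, so this completes the proof of Theorem A.

*Proof of Corollary B.* Cancellability and modularity pass to sublattices containing the element. Theorem A therefore gives both sufficiency statements.

If $\mathbf V$ is proper and $\mathbf V\not\subseteq\mathbf N$, then Proposition 5 and Lemma 4(b) give two distinct comparable members of $\mathbb L$ in one fibre. So $\mathbf V$ is neither modular nor cancellable in $\mathbb L$.

If $\mathbf V\subseteq\mathbf N$ and $\mathbf V\not\subseteq\mathbf D$, then $\mathbf R$ and $\mathbf R^\delta$ lie in one fibre. Both are generated by finite $\mathcal J$-trivial monoids, so $\mathbf V$ is not cancellable in $\mathbb L$. ∎

## 5. Upper-modular elements

A congruence on the free monoid *preserves content* if related words have the same content.

**Proposition 9.** *Let $\alpha,\beta$ be content-preserving fully invariant congruences on the free monoid. Suppose that $x\mathrel\alpha x^{n+1}$ for some $n\ge1$. Then*
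$$\alpha\vee\beta=\alpha\circ\beta\circ\alpha.$$

Pastijn [7] proved commutation results for fully invariant congruences on free completely regular semigroups. Here $\beta$ need not define a completely regular, or even periodic, variety. Our induction adapts the standard device from the theory of completely regular varieties of cutting a word at the last first occurrence of a letter.

*Proof.* The quotient $F$ of the free monoid by $\alpha$ is completely regular. By Clifford's theorem, it is a semilattice of completely simple semigroups, and words of equal content lie in the same component. Green's relations below are taken in $F$. If $u,v$ have equal content, then $u\mathrel{\mathcal R}uv\mathrel{\mathcal L}v$. Consequently, $us\mathrel{\mathcal R}u$ whenever $\operatorname{con}(s)\subseteq\operatorname{con}(u)$. Every $\mathcal H$-class is a group of exponent dividing $n$.

**A prefix congruence.** Let $\theta$ be any content-preserving fully invariant congruence. Write $p\mathrel{\theta^r}q$ if $\operatorname{con}(p)=\operatorname{con}(q)$ and, for every word $w$, there are words $s,t$ with $pws\mathrel\theta qwt$. By substitution, it is enough to check this for a single letter $w\notin\operatorname{con}(p)$.

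The relation $\theta^r$ contains $\theta$, is symmetric, and is stable under left and right multiplication. It is stable under substitutions, by the single-letter criterion. To see that it is transitive, let $p\mathrel{\theta^r}q\mathrel{\theta^r}v$. Given $w$, choose $s,t$ and then $s',t'$ with
$$pws\mathrel\theta qwt,\qquad q(wt)s'\mathrel\theta v(wt)t'.$$
Then $pwss'\mathrel\theta vwtt'$. So $\theta^r$ is a content-preserving fully invariant congruence. In particular, $(\alpha^r,\beta^r)$ satisfies the hypotheses of the proposition.

**The induction.** Let $(a,d)\in\alpha\vee\beta$, and let $C$ be the common content of the words $a,d$. We prove that $(a,d)\in\alpha\circ\beta\circ\alpha$ by induction on $|C|$, simultaneously for all pairs $(\alpha,\beta)$. The case $C=\varnothing$ is trivial. Otherwise choose a chain
$$a=w_0,\ w_1,\ \dots,\ w_m=d\qquad(m\ge1)$$
whose consecutive words are related by $\alpha$ or by $\beta$. All these words have content $C$.

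*Claim. There are words $p\mathrel\beta q$ of content $C$ with $p\mathrel{\mathcal R}a$ and $q\mathrel{\mathcal R}d$.*

Suppose that $\beta$ relates two words whose first occurrences of letters come in different orders. Deleting all but two letters gives $xs\mathrel\beta yt$, with $x\neq y$ and $s,t\in\{x,y\}^*$. Substituting $a$ for $x$ and $d$ for $y$ gives the required pair. If $\alpha$ relates two such words, the same substitution shows that $a\mathrel{\mathcal R}d$, and we take $p=q=a$.

Otherwise all the $w_i$ have the same order of first occurrences. Let $x$ be the last letter in this order, and write
$$w_i=w_i'xw_i'',\qquad\operatorname{con}(w_i')=C\setminus\{x\}.$$
Consecutive words $w_i'$ are related by $\alpha^r$ or by $\beta^r$. By induction there are $p',q'$ with
$$w_0'\mathrel{\alpha^r}p'\mathrel{\beta^r}q'\mathrel{\alpha^r}w_m'.$$
Choose $s,t$ with $p'xs\mathrel\beta q'xt$. After deleting other letters, we may assume that $s,t\in C^*$. Put $p=p'xs$ and $q=q'xt$.

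In the same way, $w_0'xs_1\mathrel\alpha p'xt_1$ for some $s_1,t_1\in C^*$. Hence
$$a\mathrel{\mathcal R}w_0'x\mathrel{\mathcal R}p'x\mathrel{\mathcal R}p.$$
Likewise $d\mathrel{\mathcal R}q$. This proves the claim.

The mirror argument gives words $\tilde p\mathrel\beta\tilde q$ of content $C$ with $\tilde p\mathrel{\mathcal L}a$ and $\tilde q\mathrel{\mathcal L}d$. Then $p\tilde p\mathrel\beta q\tilde q$, and these products lie in the $\mathcal H$-classes $H_a$ and $H_d$ respectively.

**A group calculation.** Let $S$ be the image of $\beta$ in $F\times F$. It is a submonoid containing the diagonal and all pairs $(w_i,w_{i+1})$. We have just shown that
$$G=S\cap(H_a\times H_d)$$
is nonempty. As a subsemigroup of a group of finite exponent, $G$ is a subgroup. Let $(e,f)$ be its identity. Then $G$ contains
$$g_i=(ew_ie,\ fw_{i+1}f),\qquad h_i=(ew_ie,\ fw_if).$$
It therefore contains
$$g_0h_1^{-1}g_1\cdots h_{m-1}^{-1}g_{m-1}=(eae,\ fdf)=(a,d).$$
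So $(a,d)\in S$, which says exactly that $(a,d)\in\alpha\circ\beta\circ\alpha$. ∎

*Proof of Theorem C.* By the results of [1] stated in the introduction, it remains to prove that a completely regular variety $\mathbf V$ is upper-modular. Such a variety satisfies $x\approx x^{n+1}$ for some $n\ge1$. Let $\mathbf Y\subseteq\mathbf V$, and let $\mathbf Z$ be arbitrary.

First suppose that $\mathbf V$ and $\mathbf Z$ contain the variety $\mathbf{SL}$ of semilattice monoids. Let $\alpha,\beta,\gamma$ be the fully invariant congruences of $\mathbf V,\mathbf Z,\mathbf Y$. Then $\alpha$ and $\beta$ preserve content, and $\alpha\subseteq\gamma$.

If $(a,d)\in\gamma\cap(\alpha\vee\beta)$, Proposition 9 gives $a\mathrel\alpha p\mathrel\beta q\mathrel\alpha d$. Then $p\mathrel\gamma q$, so $(a,d)\in\alpha\vee(\gamma\cap\beta)$. This proves
$$\mathbf V\wedge(\mathbf Y\vee\mathbf Z)\subseteq\mathbf Y\vee(\mathbf V\wedge\mathbf Z).$$
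The reverse inclusion holds in every lattice.

For the general case, recall that the atom $\mathbf{SL}$ is neutral in $\mathbb{MON}$ [1, Theorem 1.1]. Hence
$$\mathbf W\longmapsto(\mathbf W\wedge\mathbf{SL},\ \mathbf W\vee\mathbf{SL})$$
is a lattice embedding [4, Theorem 254]. The required equality holds in the first coordinate, which ranges over a two-element chain. It holds in the second coordinate by the case just proved, since $\mathbf V\vee\mathbf{SL}$ is completely regular. ∎
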